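# Fast charged Bose polarons at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherence of an ion moving through a Bose-Einstein condensate is limited by the emission of phonons. Second-order perturbation theory predicts a damping rate that peaks at $p\sim1/b$, where $b$ is the range of the ion-atom potential, and then falls as $1/p$. That theory requires a potential too shallow to bind an atom. Here, we determine the Green's function of a fast ion in a Bogoliubov condensate to all orders in the ion-atom interaction, including recoil and any number of two-body bound states. The error is bounded over any fixed number of lifetimes. We prove that the $1/p$ law holds at every coupling strength: the spectral line becomes a Lorentzian of unit weight, whose width is fixed by the static structure factor. When the phase acquired in one collision is not small, the Green's function approaches an explicit determinant. For a deep potential in a dilute condensate, the damping then grows as $p^{1/3}$ and crosses over to $1/p$ through a single maximum. For equal masses this maximum lies at $p\simeq0.36R_*^2/b^3$, with $R_*$ the polarization length, far above $1/b$.

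## I. Introduction

An impurity that outruns the sound of a superfluid radiates, and its quasiparticle peak acquires a width [1]. For neutral Bose polarons this regime has been studied perturbatively [2] and with coherent states [3]. Experiments have now reached strongly coupled impurities far above the speed of sound [4] and have resolved the momentum dependence of Fermi polarons [5].

Ions are a natural setting for this problem, because their interaction with atoms is both strong and long-ranged. It supports molecular states that dominate the spectrum at rest [6,7]. Moving ions have been described by master equations [8] and by mean-field dynamics [9]. Recently, Andrade Sánchez and Camacho Guardian [10] calculated the damping rate to second order. They found a maximum at $p\sim1/b$ and a tail $\Gamma_p\sim1/p$ for potentials without bound states, and left strong coupling open.

Controlled results beyond second order concern other systems. Nishida obtained large-momentum expansions for zero-range interactions [11]. Wang, Liu, and Hu found a $1/v$ linewidth at arbitrary coupling for an infinitely heavy impurity in a one-dimensional ideal Fermi gas [12]. For a particle that recoils, Duerinckx and Shirley proved exponential decay at weak, linear coupling to massive bosons [13]; for massless bosons, a weak form of instability is known at small coupling [14]. At strong coupling, the traditional tool is the straight-path, or eikonal, approximation of line-broadening and scattering theory [15–18]. This approximation neglects recoil and the motion of the medium. Neither is obviously small for a fast ion, because the lifetime grows with the velocity and eventually exceeds every time scale of the gas.

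In this work we show that both effects drop out of the Green's function, and we bound the resulting error. This extends the $1/p$ law of Ref. [10] to all orders and to potentials with bound states. It also determines where the law sets in when the potential is deep. To our knowledge, this is the first result of this kind for a mobile impurity coupled to gapless phonons at arbitrary strength.

## II. System

We consider an ion of mass $m_c$ in a uniform condensate of atoms of mass $m_B$, at zero temperature and with $\hbar=1$. The ion-atom potential is that of Refs. [6,7,10],

$$
V(r)=-\alpha\,\frac{r^2-c^2}{r^2+c^2}\,\frac{1}{(r^2+b^2)^2}\equiv\alpha U(r).\tag{1}
$$

Its polarization length is $R_*=\sqrt{2m_r\alpha}$, with $m_r$ the reduced mass. For $c\ll b$ the first bound state appears at $b\simeq0.58R_*$ [7]. We keep $U$ fixed and let $\alpha$ vary, so that large $\alpha$ means many bound states. Our bounds use only that $U$ is smooth and radial, and that it and all its derivatives are $O(r^{-4})$.

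The condensate has density $n_0$ and is described by Bogoliubov theory. The boson-boson interaction has a Fourier transform $g_k\ge0$ that is smooth, radial, and rapidly decreasing together with its derivatives. Either $g_0>0$, or $g\equiv0$ for the ideal gas. With $\epsilon_k=k^2/2m_B$, we define

$$
E_k=\sqrt{\epsilon_k(\epsilon_k+2n_0g_k)},\qquad S_k=\frac{\epsilon_k}{E_k},\qquad u_k,w_k=\tfrac12\big(S_k^{-1/2}\pm S_k^{1/2}\big).\tag{2}
$$

The atomic field is $\hat\psi=\sqrt{n_0}+ua-wa^\dagger$, where $a(\mathbf x)$ annihilates a phonon and $u,w$ act as Fourier multipliers. We denote the phonon vacuum by $\Omega$, the total density by $n_B$, and the healing length by $\xi=(2m_Bn_0g_0)^{-1/2}$.

We take the total momentum $\mathbf p$ along $z$ and set $v=p/m_c$. In the frame of the ion [19], the Hamiltonian is

$$
H_p=\frac{p^2}{2m_c}+E_{\rm MF}-vP_z+K+\alpha W[U],\qquad K=\frac{\mathbf P^2}{2m_c}+a^\dagger Ea.\tag{3}
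$$

Here $\mathbf P$ is the phonon momentum, $E_{\rm MF}=n_B\int V\,d^3x$, and $a^\dagger Ea$ denotes the second quantization of $E$. The operator $K$ contains the recoil and the phonon energy. For a real function $f$,

$$
W[f]=\int f\,(\hat\psi^\dagger\hat\psi-n_B)\,d^3x=a^\dagger(h)+a(h)+a^\dagger Aa+a^\dagger Ba^\dagger+aBa,\tag{4}
$$

with vertices

$$
h=\sqrt{n_0}\,(u-w)f,\qquad A=ufu+wfw,\qquad B=-\tfrac12(ufw+wfu).
$$

The linear terms form the Fröhlich coupling, which is the only one entering the second-order self-energy of Ref. [10]. We also keep the quadratic terms, which generate repeated scattering and bound states [7,20]. For the ideal gas, Eq. (3) involves no approximation.

## III. Charged polaron: nonperturbative theory

We study the Ramsey signal

$$
\mathcal S_p(t)=e^{ip^2t/2m_c}\langle\Omega,e^{-iH_pt}\Omega\rangle .\tag{5}
$$

Up to a phase, this is the retarded Green's function of the ion. In this section and in the Appendix we set $m_B=b=1$. The phase acquired in one collision is then measured by

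$$
\lambda=\alpha/v .
$$

Below, $\alpha_0$, $\lambda_1$, and $\tau$ are arbitrary positive numbers. Constants $C$ may depend on them, on $U$, on the gas, and on a lower bound for $m_c$, but not on $\alpha$, $v$, or $t$.

Our first result covers the high-momentum tail. *For all $\alpha\ge\alpha_0$ and $0\le t\le\tau v/\alpha^2$,*

$$
\Big|\mathcal S_p(t)-e^{-iE_{\rm MF}t-It/v}\Big|\le C\lambda^{1/16},\qquad I=\frac1{4\pi}\int_0^\infty dq\,q\,\mathcal N(q)\,|V(q)|^2 .\tag{6}
$$

The function $\mathcal N(q)$ is $n_B$ times the static structure factor of the state $\Omega$,

$$
\mathcal N(q)=n_0S_q+\frac12\int\frac{d^3k}{(2\pi)^3}\big(u_{\mathbf k}w_{\mathbf q-\mathbf k}+w_{\mathbf k}u_{\mathbf q-\mathbf k}\big)^2 .\tag{7}
$$

Since $I\propto\alpha^2$ and $\tau$ is arbitrary, Eq. (6) covers any fixed number of lifetimes. There is no upper limit on $\alpha$.

Our second result removes the condition that $\lambda$ be small. Setting $K=0$ in Eq. (3) gives the eikonal signal

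$$
\mathcal S_{\rm eik}(t)=\big\langle\Omega,e^{-i\int\chi\,\hat\psi^\dagger\hat\psi\,d^3x}\,\Omega\big\rangle,\qquad\chi(\mathbf x)=\frac1v\int_0^{vt}V(\mathbf x-y\mathbf e_z)\,dy.\tag{8}
$$

*There is a $\delta>0$ such that, for all $\alpha_0\le\alpha\le\lambda_1v$ and $0\le t\le\tau v/\alpha^2$,*

$$
|\mathcal S_p(t)-\mathcal S_{\rm eik}(t)|\le Cv^{-\delta}.\tag{9}
$$

*At fixed $\lambda$ the error is $O(1/v)$.*

Both results are proved in the Appendix. The difficulty is that for fixed $\alpha$ the lifetime is of order $v$, so that $Kt$ is large and cannot be expanded. However, in the frame of the ion the emitted phonons are swept backward at a speed close to $v$. Recoil and dispersion change their subsequent evolution, but almost never bring them back to be reabsorbed. The proof makes this quantitative by bounding the number of phonons near the ion and ahead of it.

Equation (8) is a counting statistics of the atoms in a Gaussian state, and such quantities are given by determinants [21]. We introduce $T=e^{-i\chi}-1$ and the multipliers $\mathcal C_\pm(k)=\frac12(S_k^{\pm1}-1)$. Then

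$$
\ln\mathcal S_{\rm eik}=n_0\big\langle1,T(1-\mathcal C_+T)^{-1}1\big\rangle-\frac12\sum_\pm\ln\det(1-\mathcal C_\pm T).\tag{10}
$$

The expansion of Eq. (10) in powers of $\mathcal C_\pm T$ converges for all $t$ if

$$
s\equiv\max_\pm\sup_{\mathbf x}\int d^3x'\,|\mathcal C_\pm(\mathbf x-\mathbf x')|\,\min\Big\{2,\frac1v\int|V(\boldsymbol\rho',z)|\,dz\Big\}<1,\tag{11}
$$

where $\boldsymbol\rho'$ is the transverse part of $\mathbf x'$. This holds for small $\lambda$ at any density, and for any $\lambda$ when $\xi$ is large enough. Condition (11) is not needed for Eqs. (6) and (9).

## IV. Results

### A. Damping rate

At any fixed coupling, Eq. (6) gives

$$
\Gamma_p\simeq\frac{m_cI}{p}\qquad(p\to\infty).\tag{12}
$$

Thus, no higher order in $\alpha$ changes either the exponent or the coefficient of the tail. This remains true when the potential has bound states or a scattering resonance, where perturbation theory fails for an ion at rest.

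The first term of Eq. (7) reproduces the coefficient of Ref. [10]. The second describes the emission of phonon pairs. It has the same order in $\alpha$ and in $1/p$, and it is absent from the diagrams of Ref. [10]. Their sum has the form of the static approximation of neutron scattering [22].

If only the Fröhlich coupling is retained, Eq. (6) also holds for a strictly contact boson-boson interaction, with $\mathcal N=n_0S_q$. In that model the coefficient of Ref. [10] is exact.

We now turn to deep potentials, for which $\lambda$ is of order one when the ion is already fast. We take $v\to\infty$ at fixed $\lambda$, as in Eq. (9), and then read off the exponent at long times. Under condition (11), $\ln\mathcal S_{\rm eik}=-i\Sigma_pt+o(t)$, with

$$
\Sigma_p\equiv\Delta_p-i\Gamma_p=iv\Big[n_0\big\langle1,T(1-\mathcal C_+T)^{-1}1\big\rangle_\perp-\frac12\sum_\pm\int\frac{dk_z}{2\pi}\ln\det{}_\perp(1-\mathcal C_\pm T)\Big].\tag{13}
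$$

All operators now act in the transverse plane. The first term is evaluated at $k_z=0$, and $T$ contains the full phase $\chi_\infty(\boldsymbol\rho)=v^{-1}\int V\,dz$. The first two orders in $T$ are

$$
\Sigma_p=ivn_B\int d^2\rho\,T+\frac{iv}2\int\frac{d^2q}{(2\pi)^2}\,[\mathcal N(q)-n_B]\,T_{\mathbf q}T_{-\mathbf q}+\dots\tag{14}
$$

The first term is the independent-collision result [15–17], that is, the ladder approximation with the eikonal scattering amplitude. The remaining terms describe collisions with correlated atoms. They vanish for the ideal gas and tend to zero as $\xi/b\to\infty$ at fixed $\lambda$.

In that dilute limit the momentum dependence is explicit. Restoring $b$ and taking $c\ll b$, we have

$$
\chi_\infty=-\frac{\eta}{(1+\rho^2/b^2)^{3/2}},\qquad\eta=\frac{\pi m_c\alpha}{2pb^3},\qquad E_{\rm MF}=-\frac{\pi^2n_B\alpha}{b}.
$$

Using $x=|\chi_\infty|$ as the integration variable in Eq. (14) gives

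$$
\Gamma_p=|E_{\rm MF}|\,\mathcal F(\eta),\qquad\mathcal F(\eta)=\frac1{3\eta^{1/3}}\int_0^\eta\frac{1-\cos x}{x^{5/3}}\,dx.\tag{15}
$$

A nonzero $c$ changes $\Sigma_p$ by at most $2(c/b)^2|E_{\rm MF}|$.

For $\eta\ll1$ we have $\mathcal F\simeq\eta/8$, so that $\Gamma_p\simeq\pi^3n_B\alpha^2/16vb^4$, in agreement with Eq. (12). For $\eta\gg1$ the range $b$ drops out:

$$
\Gamma_p\simeq(\pi/2)^{5/3}\,\Gamma(\tfrac13)\,n_B\,\alpha^{2/3}v^{1/3}.\tag{16}
$$

This is the Lindholm-Foley law for an $r^{-4}$ potential [15], also familiar from ion-atom cross sections [23]. Here it emerges as a controlled limit of the many-body problem with recoil.

Between these limits, $\mathcal F$ has exactly one maximum, at $\eta_*\simeq4.36$, as shown in the Appendix. It corresponds to

$$
p_*\simeq0.36\,\frac{m_c\alpha}{b^3},\qquad\Gamma_{\max}\simeq0.31\,|E_{\rm MF}|.\tag{17}
$$

For equal masses, $p_*\simeq0.36(R_*/b)^2/b$. The scale $1/b$ of Ref. [10] is therefore specific to shallow potentials. For $R_*\gg b$ the damping keeps rising well beyond $1/b$, and its largest value is linear rather than quadratic in $\alpha$.

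### B. Quasiparticle energy

Equation (6) also fixes the line shape at any fixed coupling. Consider the normalized spectral function as a distribution in $x=(\omega-p^2/2m_c-E_{\rm MF})/\Gamma_p$, with $\Gamma_p=I/v$. By Eq. (6), its characteristic function tends to that of a Cauchy distribution. Lévy's continuity theorem then shows that it converges weakly to

$$
\frac1{\pi(1+x^2)}.\tag{18}
$$

Hence the whole spectral weight ends up in one Lorentzian, and molecular branches carry none of it in this limit. All corrections to the mean-field energy, summed to all orders, are small compared with the linewidth.

For deep potentials, under the conditions of Eq. (15), the shift is

$$
\Delta_p=\frac{E_{\rm MF}}{3\eta^{1/3}}\int_0^\eta\frac{\sin x}{x^{5/3}}\,dx.\tag{19}
$$

For small $\eta$ it equals $E_{\rm MF}(1-\eta^2/42+\dots)$. The leading correction in this regime is thus of third order in $\alpha$. For large $\eta$ we recover the classical ratio $\Delta_p=-\sqrt3\,\Gamma_p$ [15].

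## V. Conclusions and Outlook

We have shown that the $1/p$ damping of a charged Bose polaron is exact in the ion-atom coupling, with a coefficient set by the static structure factor. For deep potentials, one formula connects this tail to a $p^{1/3}$ rise through a maximum at $p_*\propto m_c\alpha/b^3$. Ramsey or injection spectroscopy of a fast ion would probe these predictions directly.

The results are asymptotic. We have not optimized the exponents in Eqs. (6) and (9) or evaluated the constants, and the bounds say nothing about $p\lesssim1/b$. With the full coupling (4), the range of the boson-boson interaction may be arbitrarily short, but it is held fixed as $v\to\infty$. Phonon-phonon interactions are omitted; they would correct $\mathcal N(q)$ at the same order in the gas parameter as the pair term. Including them, and extending the proof to finite temperature, are natural next steps.

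## Appendix: Error bounds, asymptotic power law, and scaling function

The proof of Eq. (6) combines a positive commutator of Putnam-Kato type [24], a conjugation by weights in the spirit of Ref. [25], and a corrected test function [26]. We write $\langle x\rangle=(1+x^2)^{1/2}$ and denote the phonon number by $N$.

### 1. Locality of the vertices

Let $Y=\langle z\rangle^{7/8}$. Suppose that $f$ and its derivatives are $O(\langle x\rangle^{-4})$. Then, for all multi-indices $\beta,\beta'$,

$$
\|Yk^\beta h\|+\|YAY\|+\|Yk^\beta Bk^{\beta'}Y\|_{\rm HS}<\infty,\tag{A1}
$$

where HS denotes the Hilbert-Schmidt norm. The bound is linear in finitely many of the numbers $\sup\langle x\rangle^4|\partial^\gamma f|$.

To see this, note that $u-1$ and $k^\beta w$ decrease rapidly at large $k$. Near $k=0$ their derivatives of order $j$ are $O(k^{-1/2-j})$. Their position kernels are therefore $O(\langle x\rangle^{-5/2})$. For any convolution $\varphi$ with such a kernel,

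$$
Y\varphi\langle x\rangle^{-8/5}\ \text{is bounded},\qquad Y\varphi\langle x\rangle^{-12/5}\ \text{is Hilbert-Schmidt}.
$$

For the first claim, use $\langle z\rangle^{7/8}\le C\langle x-x'\rangle^{7/8}+C\langle x'\rangle^{7/8}$ and Young's inequality. The first piece convolves an $L^2$ kernel with an $L^1$ function. The second convolves an $L^{5/4}$ kernel with an $L^{10/7}$ function, since $\langle x\rangle^{-29/40}\in L^5$.

For the second claim, the squared norm is at most

$$
C\int\langle y\rangle^{7/4-5}d^3y\int\langle x\rangle^{7/4-24/5}d^3x<\infty.
$$

Now $\frac85+\frac{12}5=4$, and Leibniz's rule moves powers of $k$ through $f$ onto $w$. This proves Eq. (A1).

In particular, $W$ is bounded relative to $N+1$ and changes $N$ by at most two. By Carleman's criterion, $H_p$ is essentially self-adjoint on smooth vectors with finitely many phonons. No lower bound on $H_p$ is needed.

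We will also use the following fact. A multiplier $r(k_z)$ with bounded $r$ and $r'$ is bounded on $L^2$ with weight $\langle z\rangle^\nu$ for $|\nu|\le1$. This follows from $[z,r]=ir'$, duality, and interpolation.

To count the phonons near the ion, define

$$
d(z)=\langle z\rangle^{-5/4},\qquad D=a^\dagger d\,a,\qquad\|\psi\|_D=\|D^{1/2}\psi\|.
$$

Let $X$ be any operator of the form (4), not necessarily Hermitian. Let $|X|$ be the sum of the norms $\|d^{-1/2}h\|$, $\|d^{-1/2}Ad^{-1/2}\|$, and $\|d^{-1/2}Bd^{-1/2}\|_{\rm HS}$ over its vertices. Then

$$
|\langle\phi,X\psi\rangle|\le C|X|\big(\|\phi\|_D\|\psi\|+\|\phi\|\,\|\psi\|_D+\|\phi\|_D\|\psi\|_D\big).\tag{A2}
$$

For the linear and scattering terms, this is the Cauchy-Schwarz inequality. For the pair term, write

$$
\langle\phi,aBa\,\psi\rangle=\int d^3x\,\big\langle a^\dagger(B(\mathbf x,\cdot))\phi,\,a(\mathbf x)\psi\big\rangle
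$$

and use $\|a^\dagger(h)\phi\|^2\le\|d^{-1/2}h\|^2(\|\phi\|^2+\|\phi\|_D^2)$.

### 2. Outflow of phonons

We measure time by the distance $\ell=vt$. Then $\mathcal S_p=e^{-iE_{\rm MF}t}\langle\Omega,e^{-iH\ell}\Omega\rangle$, with

$$
H=-P_z+K/v+\lambda W,\qquad W=W[U],\qquad1/v\le\lambda/\alpha_0,\qquad\ell\le\tau/\lambda^2.
$$

We may assume that $\lambda$ is small, since Eq. (6) is otherwise trivial. Set

$$
N_0=\Lambda=\lambda^{-1/4},\qquad\mu=\lambda^{1/8},\qquad\kappa=\lambda^{3/2},\qquad L=\lambda^{-1/2}.
$$

We first study a truncated evolution. Let $\theta(k_z)=\Lambda\theta_1(k_z/\Lambda)$. Here $\theta_1$ is smooth and odd, with $0\le\theta_1'\le1$; it equals $x$ for $|x|\le1$ and is constant for $x\ge2$. Define $K_\Lambda$ from $K$ by replacing each $k_z$ by $\theta(k_z)$ and each $E_k$ by $E(r)$, where $r^2=k_\perp^2+\theta^2+\kappa^2$. With $\Pi$ the projector on $N\le N_0$, let

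$$
H_\Lambda=-P_z+K_\Lambda/v+\lambda\Pi W\Pi,\qquad\psi_\ell=e^{-iH_\Lambda\ell}\Omega .
$$

Consider $F_f=a^\dagger fa$, where $f(z)$ is bounded and $|f'|\le C_fd$. With $y=z-z'$,

$$
|f(z)-f(z')|\le CC_f\,|y|\langle y\rangle^{1/4}\sqrt{d(z)d(z')}.
$$

Indeed, if $|y|\le\frac12\max(\langle z\rangle,\langle z'\rangle)$, then $d$ varies by a bounded factor between the two points. Otherwise the left side is at most $CC_f$, while $|y|\langle y\rangle^{1/4}\sqrt{d(z)d(z')}$ is bounded below.

For a function $\omega(k_z)$, the kernel of $[\omega,f]$ is, up to a phase, the Fourier transform of $\omega'$ multiplied by $[f(z)-f(z')]/y$. Since $\langle y\rangle^{-3/4}\in L^2(\mathbb R)$, Young's inequality gives

$$
\|d^{-1/2}[\omega,f]d^{-1/2}\|\le CC_f\|\omega'\|_{H^1}.\tag{A3}
$$

We apply this at fixed $\mathbf k_\perp$. The term $P_\perp^2$ commutes with $F_f$. The remaining one-phonon part of $K_\Lambda$ is $\omega=E(r)+\theta^2/2m_c$.

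From $|E'(r)|\le C(1+r)$ and $|E''(r)|\le C$ we obtain $|\omega'|\le C\Lambda$ and $|\omega''|\le C(1+1/r)$. Both derivatives vanish for $|k_z|>2\Lambda$. Hence $\|\omega'\|_{H^1}\le C(\Lambda^{3/2}+\kappa^{-1/2})$.

The recoil cross terms contribute $m_c^{-1}\sum_{i\ne j}[\theta_i,f_i]\theta_j$ to the commutator. Here $\|\theta'\|_{H^1}\le C\Lambda^{1/2}$, while $\sum_{j\neq i}\theta_j$ commutes with $d(z_i)$ and is at most $2N_0\Lambda$. Altogether, for $\phi=\Pi\phi$,

$$
\frac1v|\langle\phi,[K_\Lambda,F_f]\phi\rangle|\le CC_f\lambda\big(N_0\Lambda^{3/2}+\kappa^{-1/2}\big)\|\phi\|_D^2\le CC_f\lambda^{1/4}\|\phi\|_D^2.\tag{A4}
$$

The drift gives $i[-P_z,F_f]=-a^\dagger f'a$. The commutator $[W,F_f]$ has vertices $fh$, $[A,f]$, and $fB+Bf$, so Eq. (A2) applies to it.

*Phonons near the ion.* Take $f(z)=\int_{-\infty}^zd(z')\,dz'$ and call the resulting operator $F$. On the range of $\Pi$ we have $0\le F\le CN_0$. For small $\lambda$, Eqs. (A2) and (A4) yield

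$$
\langle\phi,i[H_\Lambda,F]\phi\rangle\le-\tfrac12\|\phi\|_D^2+C\lambda^2\|\phi\|^2.\tag{A5}
$$

We integrate this along $\psi_\ell$, using $F\ge0$ and $F\Omega=0$:

$$
\int_0^\ell\|\psi\|_D^2\,d\ell'\le C\lambda^2\ell,\qquad\int_0^\ell\|\psi\|_D\,d\ell'\le C\lambda\ell.\tag{A6}
$$

*Phonons ahead of the ion.* Now take $f=\zeta(z/L)$. The function $\zeta$ is smooth and nondecreasing, vanishes below $1/4$, has unit slope on $[1/2,5/2]$, and is constant above $3$. Then $C_f\le CL^{1/4}$.

Since $d^{-1/2}f\le CL^{-1/4}Y$, the linear and pair vertices of $[W,F_f]$ have norm $O(L^{-1/4})$. Therefore

$$
|\langle\psi,[W,F_f]\psi\rangle|\le C\big(L^{-1/4}\|\psi\|_D+\|\psi\|_D^2\big).
$$

Let $N_L$ count the phonons with $L/2\le z\le5L/2$, so that $a^\dagger f'a\ge N_L/L$. Integrating $d\langle F_f\rangle/d\ell$ and using Eqs. (A4) and (A6), we find

$$
\frac1L\int_0^\ell\langle N_L\rangle\,d\ell'\le C\lambda^2\ell\big(\lambda^{1/4}L^{1/4}+L^{-1/4}+\lambda\big)\le C\lambda^{2+1/8}\ell.\tag{A7}
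$$

### 3. Removal of the cutoffs

Let $\sigma(k_z)=e^\mu(1+\mu^2k_z^2)^9$, and let $\mathcal M=\prod_i\sigma(k_{z,i})$ act on each phonon sector. It commutes with $P_z$, $K_\Lambda$, and $\Pi$. We claim that $X=\mathcal MW\mathcal M^{-1}-W$ satisfies $|X|\le C\mu$.

The conjugation replaces $h$ by $\sigma^{\pm1}h$ and $B$ by $\sigma^{\pm1}B\sigma^{\pm1}$. The polynomial $\sigma-1$ has coefficients $O(\mu)$, and $\sigma^{-1}$ is uniformly bounded on the weighted spaces. Equation (A1) therefore bounds these changes by $C\mu$. For $A$, we use

$$
\sigma U\sigma^{-1}-U=\sum_{j=1}^{18}\frac{(-i)^j}{j!}\,(\partial_z^jU)\,\frac{\sigma^{(j)}(k_z)}{\sigma(k_z)}.
$$

Each ratio and its derivative are $O(\mu^j)$, which proves the claim.

The vector $\Phi=\mathcal M\psi_\ell$ evolves under $H_\Lambda+\lambda\Pi X\Pi$. Define

$$
\mathcal E=\langle\Phi,(1+\mu^2F)\Phi\rangle .
$$

Since $\mu^2N_0=1$, the operator $1+\mu^2F$ lies between $1$ and $C$. It also commutes with $D$. Equations (A2) and (A5) then give

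$$
\frac{d\mathcal E}{d\ell}\le-\frac{\mu^2}2\|\Phi\|_D^2+C\mu^2\lambda^2\|\Phi\|^2+C\lambda\mu\big(\|\Phi\|\,\|\Phi\|_D+\|\Phi\|_D^2\big)\le C\lambda^2\mathcal E,
$$

where we used $\lambda\ll\mu$. Thus $\|\mathcal M\psi_\ell\|\le C$ for $\ell\le\tau/\lambda^2$.

We can now estimate $(H-H_\Lambda)\psi_\ell$. Because $\mathcal M\ge e^{\mu N}$,

$$
\|(1-\Pi)W\psi_\ell\|\le CN_0e^{-\mu(N_0-2)},
$$

which is smaller than any power of $\lambda$.

Next let $k_*=\max_i|k_{z,i}|$, so that $\mathcal M\ge(\mu k_*)^{18}$. On the range of $\Pi$,

$$
|K-K_\Lambda|\le CN_0\kappa+CN_0^2k_*^2\,\mathbf 1(k_*>\Lambda)\le C\big[N_0\kappa+N_0^2\Lambda^2(\mu\Lambda)^{-18}\big]\mathcal M\le C\lambda^{5/4}\mathcal M.
$$

Hence $\|(H-H_\Lambda)\psi_\ell\|\le C\lambda^{9/4}$. Duhamel's formula gives

$$
\|e^{-iH\ell}\Omega-\psi_\ell\|\le C\lambda^{1/4}.\tag{A8}
$$

### 4. Decay rate: large-momentum behavior

Let $G=\langle\Omega,\psi_\ell\rangle$ and $\Theta=W\Omega$, so that $dG/d\ell=-i\lambda\langle\Theta,\psi\rangle$. The vector $\Theta$ contains one or two phonons.

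Let $\vartheta(y)$ equal $1$ on $[0,L]$ and decrease linearly to zero at $2L$. Define

$$
\gamma=\int_0^{2L}\vartheta(y)\,e^{-iP_zy}\Theta\,dy,\qquad\Theta_L=\frac1L\int_L^{2L}e^{-iP_zy}\Theta\,dy.
$$

Integration by parts gives $P_z\gamma=-i\Theta+i\Theta_L$. With $Q=1-|\Omega\rangle\langle\Omega|$, we obtain the identity

$$
\frac d{d\ell}\big[G-i\lambda\langle\gamma,\psi\rangle\big]=-\lambda^2\langle\gamma,\Theta\rangle G-i\lambda\langle\Theta_L,\psi\rangle-\lambda\big\langle(K_\Lambda/v+\lambda QW)\gamma,\psi\big\rangle.\tag{A9}
$$

The correction on the left is at most $C\lambda L=C\lambda^{1/2}$. To estimate the right side, let $z_1$ be the coordinate of the first phonon. Since $D\ge d(z_1)$, any vector $\Xi$ without a vacuum component obeys

$$
|\langle\Xi,\psi\rangle|\le\|\langle z_1\rangle^{5/8}\Xi\|\,\|\psi\|_D.\tag{A10}
$$

*Last term.* By Eq. (A1) and the multiplier bound, $\Theta$ and $K_\Lambda\Theta$ have uniformly bounded norms with the weight $\langle z_1\rangle^{5/8}$. The weighted norms of $\gamma$ and $K_\Lambda\gamma$ are therefore $O(L^{13/8})$.

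The same holds for $QW\gamma$. Its first phonon either comes from a vertex, which absorbs the weight by Eq. (A1), or is a spectator from $\gamma$. By Eqs. (A6) and (A10), the last term of Eq. (A9) integrates to at most $C\lambda^3L^{13/8}\ell\le C\lambda^{3/16}$.

*Second term.* Split $\Theta$ into its parts with $|z_1|\le L/2$ and $|z_1|>L/2$, and split $\Theta_L$ accordingly. In coordinates relative to $z_1$, the translation acts on $z_1$ alone. Let $\|\Theta(z_1)\|$ be the norm in the remaining variables. Equation (A1) implies

$$
\int\|\Theta(z_1)\|\,dz_1\le C,\qquad\int_{|z_1|>L/2}\|\Theta(z_1)\|\,dz_1\le CL^{-3/8}.\tag{A11}
$$

The inner part of $\Theta_L$ is supported in $L/2\le z_1\le5L/2$. By Young's inequality its norm is $O(L^{-1/2})$. The outer part has weighted norm $O(L^{-1/4})$, because $\langle z_1+y\rangle\le C\langle z_1\rangle$ there and $Y\Theta$ is bounded. Thus

$$
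|\langle\Theta_L,\psi\rangle|\le C\big(\langle N_L\rangle/L\big)^{1/2}+CL^{-1/4}\|\psi\|_D.
$$

By Eqs. (A6) and (A7), the second term of Eq. (A9) integrates to at most $C\lambda^{1/16}$.

*First term.* We have $\langle\gamma,\Theta\rangle=\int_0^{2L}\vartheta\,\mathcal R\,dy$, where

$$
\mathcal R(y)=\langle\Theta,e^{iP_zy}\Theta\rangle=\int\frac{d^3q}{(2\pi)^3}\,\mathcal N(q)|U(q)|^2e^{iq_zy}.
$$

This function is real and even. By Eq. (A11) it is integrable, and $\int_L^\infty|\mathcal R|\,dy\le CL^{-3/8}$. Fourier inversion gives $\int_0^\infty\mathcal R\,dy=I/\alpha^2$.

Collecting the three estimates, we arrive at

$$
G(\ell)=1-\frac{I}{v^2}\int_0^\ell G\,d\ell'+O(\lambda^{1/16}).
$$

Gronwall's inequality and Eq. (A8) now prove Eq. (6). The same proof applies with $K$ replaced by zero.

It also applies to the Fröhlich model with a contact boson-boson interaction. There $A=B=0$, and $E(r)$ obeys the same derivative bounds. Moreover, $k^\beta\sqrt{S_k}\,U(k)$ belongs to $H^1$, which gives Eq. (A1).

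### 5. Strong coupling

The operators $W[f]$ commute with one another. For $K=0$ the evolved state is therefore $e^{iP_z\ell}e^{-iW[\chi]}\Omega$, which gives Eq. (8). Duhamel's formula yields

$$
|\mathcal S_p-\mathcal S_{\rm eik}|\le\frac1v\int_0^\ell\|Ke^{-iW[\chi]}\Omega\|\,d\ell'.\tag{A12}
$$

Conjugation by $e^{-iW[\chi]}$ multiplies $\hat\psi$ by $e^{-i\chi}$. It thus maps

$$
a\mapsto a+\sqrt{n_0}\,(uT+w\bar T)+(uTu-w\bar Tw)\,a+(w\bar Tu-uTw)\,a^\dagger .
$$

For $\lambda\le\lambda_1$, each number $\sup\langle x\rangle^4|\partial^\beta T|$ is bounded by a polynomial in $\ell$. The argument for Eq. (A1) then bounds the displacement in $L^2$ and the coefficient of $a^\dagger$ in Hilbert-Schmidt norm, with any fixed powers of momentum. It also bounds the coefficient of $a$ on Sobolev spaces. All these bounds are polynomial in $\ell$.

Now $0\le K\le C(a^\dagger\langle k\rangle^2a)^2$, and the two sides commute. By Wick's theorem, the fourth moment of $a^\dagger\langle k\rangle^2a$ is a finite sum controlled by the norms just listed. Hence, for some fixed $J$,

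$$
|\mathcal S_p-\mathcal S_{\rm eik}|\le C(1+\ell)^{J}/v.\tag{A13}
$$

At fixed $\lambda$ this is $O(1/v)$.

To obtain Eq. (9), we may assume $v\ge1$. If $\lambda\ge v^{-1/(4J)}$, then $\ell\le\tau v^{1/(2J)}$, and Eq. (A13) is $O(v^{-1/2})$. If $\lambda<v^{-1/(4J)}$, we apply Eq. (6) both to $\mathcal S_p$ and to $\mathcal S_{\rm eik}$. Together these cases give Eq. (9) with $\delta=1/(64J)$.

### 6. Determinant and long-time exponent

The exponential in Eq. (8) equals ${:}\exp\int T\hat\psi^\dagger\hat\psi{:}$, normally ordered with respect to $\hat\psi$. Write $\hat\psi=\sqrt{n_0}+\phi_++i\phi_-$. Under normal ordering, the quadratures $\phi_\pm$ contract as independent Gaussian fields with covariances $\frac12(w^2\mp uw)=\mathcal C_\pm/2$. The connected contractions are chains and rings:

$$
\ln\mathcal S_{\rm eik}=n_0\sum_{j\ge0}\langle1,T(\mathcal C_+T)^j1\rangle+\sum_\pm\sum_{j\ge1}\frac1{2j}{\rm Tr}(\mathcal C_\pm T)^j.\tag{A14}
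$$

The minimum in Eq. (11) bounds $|T|$ for all $\ell$. The $j$th chain is therefore at most $s^j\|T\|_1$, and the $j$th trace is at most $s^{j-1}\|\mathcal C_\pm\|_\infty\|T\|_1$. Here $\|\mathcal C_\pm\|_\infty$ is the supremum of the position kernel, and $\|T\|_1\le\lambda\ell\|U\|_1$.

For $s<1$ the series converges geometrically. Both $\mathcal S_{\rm eik}$ and the exponential of the series are analytic under $\chi\to\nu\chi$ for $\nu$ near $[0,1]$. Their Taylor series at $\nu=0$ agree, so Eq. (10) follows.

As $\ell\to\infty$, the phase $\chi$ differs from $\chi_\infty(\boldsymbol\rho)\mathbf 1_{[0,\ell]}(z)$ by $o(\ell)$ in $L^1$. By the same bounds, this replacement changes each term by $o(\ell)$. Extending all but one of the $z$ integrals to the whole line also costs $o(\ell)$. Dominated convergence in $j$ then gives Eq. (13).

It remains to estimate $s$. For a fixed shape $g_k/g_0$ and $\xi\ge1$, we have $|\partial^\beta\mathcal C_\pm(k)|\le C_\beta\,\xi^{-1}k^{-1-|\beta|}$. Hence $|\mathcal C_\pm(\mathbf x)|\le C/(\xi x^2)$. Integrating over $z'$ in Eq. (11) gives

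$$
s\le\frac C\xi\sup_{\boldsymbol\rho}\int d^2\rho'\,\frac{\min\{1,\lambda\langle\rho'\rangle^{-3}\}}{|\boldsymbol\rho-\boldsymbol\rho'|}\le\frac C\xi\min\{\lambda,\lambda^{1/3}\}.
$$

For $\xi<1$ the same argument gives $s\le C\lambda$, with $C$ depending on the gas. The terms of Eq. (14) beyond the first are bounded by $Cs\|V\|_1/(1-s)$.

### 7. Scaling function

The potential (1) differs from its $c=0$ form by $2\alpha c^2(r^2+c^2)^{-1}(r^2+b^2)^{-2}$. The integral of this difference is at most $2\pi^2\alpha c^2/b^3$. Since $|e^{-i\chi}-e^{-i\chi'}|\le|\chi-\chi'|$, this proves the bound stated after Eq. (15).

Equation (16) and the ratio $\Delta_p/\Gamma_p$ follow from

$$
\int_0^\infty\frac{1-\cos x}{x^{5/3}}\,dx=\tfrac34\Gamma(\tfrac13),\qquad\int_0^\infty\frac{\sin x}{x^{5/3}}\,dx=\tfrac{3\sqrt3}4\Gamma(\tfrac13).
$$

Finally, let $\mathcal J(\eta)$ be the integral in Eq. (15). The derivative $\mathcal F'$ has the sign of

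$$
y(\eta)=3(1-\cos\eta)\,\eta^{-2/3}-\mathcal J(\eta),
$$

and

$$
y'(\eta)=6\eta^{-5/3}\sin\tfrac\eta2\,\big(\eta\cos\tfrac\eta2-\sin\tfrac\eta2\big).
$$

On $(0,2\pi)$, the function $y$ first increases and then decreases. Since $y(0)=0$ and $y(2\pi)<0$, it has exactly one zero $\eta_*$ there. The series

$$
\mathcal F(\eta)=\sum_{j\ge1}\frac{(-1)^{j+1}\eta^{2j-1}}{(2j)!\,(6j-2)}
$$

gives $\mathcal F'(4.36)>0>\mathcal F'(4.37)$. The condition $y(\eta_*)=0$ then yields $\mathcal F(\eta_*)=(1-\cos\eta_*)/\eta_*\simeq0.31$ and $\mathcal J(\eta_*)>3/2$.

For $\eta\ge2\pi$ we have $3(1-\cos\eta)\eta^{-2/3}<3/2$. To see this, use $1-\cos\eta\le3/2$ up to $8\pi/3$ and $1-\cos\eta\le2$ beyond. Since $\mathcal J$ is increasing, $y$ stays negative, and the maximum is unique.
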